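\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\n}{{|\!|\!|}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the Spectrum and Root Functions of Nonlocal Elliptic Problems in Multidimensional Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an elliptic operator of order $2m$ with positive principal symbol in a bounded domain $Q\subset\mathbb R^n$. The Dirichlet conditions are perturbed by nonlocal terms whose support reaches the boundary along its edges. Assuming one ray of minimal growth, we show that only $O(R^{(n-2)/2m+\varepsilon})$ eigenvalues of modulus at most $R$ lie outside a given angle around the positive half-axis. For formally self-adjoint differential expressions, we prove Weyl's law with remainder $O(R^{(n-1)/2m+\varepsilon})$. Neither exponent can be lowered in general. Agmon's completeness theorem holds with $n-2$ in place of $n$; in three dimensions, one ray suffices. We also answer the two spectral questions of Gurevich and Skubachevskii affirmatively and show that their analogs for general nonlocal problems have a negative answer.
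\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

In a problem of Bitsadze--Samarskii type, the Dirichlet data of a solution on the faces $\Gamma_i$ of a domain $Q\subset\mathbb R^n$ are expressed through its values on surfaces $\omega_{is}(\Gamma_i)\subset Q$. The difficult case is that in which these surfaces reach the boundary. For $n\ge3$, Gurevich and Skubachevskii \cite{GS} proved the Fredholm property of such problems in weighted spaces and their unique solvability for large values of a parameter. The latter result provides a ray along which the resolvent of the corresponding operator $\A$ decays like $|\lambda|^{-1}$. It does not say how the eigenvalues are distributed or whether the root functions are complete. The paper \cite{GS} ends with two questions about a problem for the Laplacian in $\mathbb R^3$. Is the left half-plane free of large eigenvalues? Is this true of every closed angle that avoids the positive half-axis?

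We show that one ray already determines much of the spectral theory. Let the equation have order $2m$ and a positive principal symbol. The effect of the nonlocal terms is measured by the dimension $d$ of the contact between their support and the boundary. For a nontangential approach along edges, $d=n-2$. In this case, we prove the following.
\begin{enumerate}
\item The root functions are complete if rays of minimal growth divide the plane into angles of opening at most $2m\pi/(n-2)$. For $n\le m+2$, and so always for $n=3$, \emph{one ray is enough}.
\item Only $O(R^{(n-2)/2m+\varepsilon})$ eigenvalues with $|\lambda|\le R$ lie outside a fixed angle around the positive half-axis.
\item If the differential expression is formally self-adjoint, then Weyl's law holds with remainder $O(R^{(n-1)/2m+\varepsilon})$. Up to $\varepsilon$, this is the optimal remainder for self-adjoint local problems.
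\end{enumerate}
Apart from the existence of the ray, the proofs use only the location of the support. Infinite orbits and distributed nonlocal terms are allowed. Tangential contact is allowed too, with a larger $d$.

Both questions of \cite{GS} turn out to have an affirmative answer, by a short dilation argument. This is a feature of a special class of problems. We construct a problem for the Laplacian with real coefficients, satisfying the hypotheses of \cite{GS}, whose eigenvalues accumulate in the direction of the \emph{negative} half-axis. Thus assertions 1--3 have to be proved without confining the spectrum to a parabola or even to a half-plane.

Section~\ref{s1} contains the setting and the main theorems. In Sec.~\ref{s2}, we construct a determinant that compares $\A$ with the Dirichlet operator, and we show that only a neighborhood of the contact set contributes to its growth. In Sec.~\ref{s3}, we derive the main theorems by potential theory. The questions of \cite{GS} and the counterexample are treated in Sec.~\ref{s4}.

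Nonlocal problems of this kind originate in \cite{BiS}. Skubachevskii studied their spectrum in a cylinder \cite{Sk1} and for supports lying strictly inside the domain \cite{Sk2}; see also \cite{SkB}. Completeness for a class of nonlocal problems was studied by Pod'yapol'skii \cite{Po}. Agmon's theorem \cite{Ag} requires rays of minimal growth with gaps smaller than $2m\pi/n$. For operators far from self-adjoint, completeness and the usual eigenvalue asymptotics can fail \cite{AM}. The remainder estimates of Markus and Matsaev \cite{MM} and of Petkov and Vodev \cite{PV} concern spectra confined to a narrow neighborhood of the real axis. Weyl's law for general regular semibounded self-adjoint boundary conditions is proved in \cite{BGS}.

Our tools are classical: perturbation determinants \cite{GK,GSi}, the Combes--Thomas estimate \cite{CT}, piecewise polynomial approximation \cite{BS}, and Agmon's Phragm\'en--Lindel\"of argument. The use of dilations to show that the spectrum of a model operator consists of rays is familiar from the theory of cone operators \cite{GKM}.

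\section{Setting of the Problem and Main Results}\label{s1}

\subsection{}
Let $Q\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. Let $\K\subset\partial Q$ be a finite, possibly empty, union of disjoint closed $(n-2)$-dimensional $C^\infty$ manifolds. We suppose that $\partial Q\setminus\K$ is of class $C^\infty$ and that, near each point of $\K$, the domain is diffeomorphic to a dihedral angle with edge $\K$. The opening may equal $\pi$. Put $\delta(x)=\dist(x,\partial Q)$. We write $Z^h$ for the $h$-neighborhood of a set $Z$ and $1_Z$ for the multiplication by its indicator.

Let $\rho$ be a regularized distance to $\K$, so that $|D^\alpha\rho|\le C_\alpha\rho^{1-|\alpha|}$. If $\K=\varnothing$, put $\rho=1$. For $a\in\mathbb R$, the weighted space $H_a^l(Q)$ has the norm
$$
\|u\|_{H_a^l(Q)}^2=\sum_{|\alpha|\le l}\int_Q\rho^{2(a-l+|\alpha|)}|D^\alpha u|^2\,dx .
$$
Multiplication by $\rho^a$ maps $H_a^0(Q)$ isometrically onto $L_2(Q)$. It maps $H_a^{2m}(Q)$ boundedly into the Sobolev space $W^{2m}(Q)$.

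Let $A=A(x,D)$ be a differential operator of order $2m$ with coefficients in $C^\infty(\mathbb R^n)$. We assume that its principal symbol satisfies $A^0(x,\xi)>0$ for $x\in\overline Q$, $\xi\ne0$. Denote by $\A_0$ the Dirichlet operator in $L_2(Q)$, with domain $\{u\in\mathring W^m(Q):Au\in L_2(Q)\}$.

Our object is an operator $\A$ in $H_a^0(Q)$ given by $\A u=Au$ on a linear subspace $\Dom\A\subset H_a^{2m}(Q)$. A ray issuing from the origin is a \emph{ray of minimal growth} if all its sufficiently distant points $\lambda$ belong to the resolvent set and satisfy $\|(\A-\lambda)^{-1}\|\le C/|\lambda|$. By the Neumann series, such rays form an open set.

\begin{condition}\label{c1}
The operator $\A$ has at least one ray of minimal growth.
\end{condition}

By the closed graph theorem, the resolvent then acts boundedly into $H_a^{2m}(Q)$. Hence it belongs to a Schatten class, and the spectrum is discrete.

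\begin{condition}[contact of dimension $d$]\label{c2}
There are a closed set $\Sigma$, $\K\subset\Sigma\subset\overline Q$, and a number $d$, $0\le d\le n-1$, such that:
\begin{enumerate}
\item every function in $\Dom\A_0$ that vanishes near $\Sigma$ belongs to $\Dom\A$;
\item for $0<r\le1$, the set $\{x\in\Sigma:\delta(x)\le r\}$ can be covered by $Cr^{-d}$ balls of radius $r$.
\end{enumerate}
\end{condition}

Condition~\ref{c2} always holds with $\Sigma=\overline Q$ and $d=n-1$. We are interested in smaller values of $d$.

\begin{example}\label{ex1}
Let $\Gamma_i$ be the components of $\partial Q\setminus\K$. Let $\Dom\A$ consist of all $u\in H_a^{2m}(Q)$ such that
\begin{equation}\label{bc}
\frac{\partial^{\mu-1}u}{\partial\nu^{\mu-1}}\Big|_{\Gamma_i}+\sum_s(B_{i\mu s}u)(\omega_{is}(x))\big|_{\Gamma_i}=0,\qquad\mu=1,\dots,m.
\end{equation}
Here $\nu$ is the normal, the $B_{i\mu s}$ are differential operators of order at most $\mu-1$, and the $\omega_{is}$ are diffeomorphisms defined near $\overline{\Gamma_i}$ with $\omega_{is}(\Gamma_i)\subset Q$. Put $\Sigma=\K\cup\bigcup\omega_{is}(\overline{\Gamma_i})$. By local regularity, a function in $\Dom\A_0$ vanishing near $\Sigma$ lies in $W^{2m}(Q)$. This gives part 1 of Condition~\ref{c2}.

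Suppose that
\begin{equation}\label{nontan}
\delta(x)\ge c\dist(x,\K')^{\varkappa},\qquad x\in\Sigma,
\end{equation}
where $\varkappa\ge1$ and $\K'\subset\partial Q$ is a finite union of compact $(n-2)$-dimensional manifolds. Then part 2 holds with $d=n-1-1/\varkappa$. The approach is called \emph{nontangential} if $\varkappa=1$; in that case $d=n-2$.

A sufficient condition for Condition~\ref{c1} is given by Theorem~8.1 in \cite{GS}, applied to $A+e^{ih}p^{2m}$ for a single value of $h$.
\end{example}

\subsection{}
Let $N(R)$ and $N_0(R)$ be the numbers of eigenvalues of $\A$ and $\A_0$ in the disk $|\lambda|\le R$. Eigenvalues are always counted with algebraic multiplicity. If $A$ is formally self-adjoint, then, for every $\varepsilon>0$,
\begin{equation}\label{N0}
N_0(R)=c_0R^{n/2m}+O\big(R^{(n-1)/2m+\varepsilon}\big),\qquad c_0=(2\pi)^{-n}\operatorname{vol}\{(x,\xi):x\in Q,\ A^0(x,\xi)<1\};
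\end{equation}
see \cite{Br,Zi}.

\begin{theorem}\label{t1}
Let Conditions~\ref{c1} and~\ref{c2} hold. Suppose that $d\le m$, or that finitely many rays of minimal growth divide the plane into angles of opening at most $2m\pi/d$. Then the root functions of $\A$ are complete in $H_a^0(Q)$.
\end{theorem}

\begin{theorem}\label{t2}
Let Conditions~\ref{c1} and~\ref{c2} hold, and let $\varepsilon>0$.
\begin{enumerate}
\item For each $\beta>0$, the number of eigenvalues of $\A$ with $|\lambda|\le R$ and $|\arg\lambda|\ge\beta$ is $O(R^{d/2m+\varepsilon})$.
\item If $A$ is formally self-adjoint and $d\ge n-2$, then
\begin{gather}
N(R)=c_0R^{n/2m}+O\big(R^{(n+d)/4m+\varepsilon}\big),\label{weyl}\\
\int_1^R\frac{N(t)-N_0(t)}{t}\,dt=O\big(R^{d/2m+\varepsilon}\big).\label{mean}
\end{gather}
\end{enumerate}
\end{theorem}

The assumption $d\ge n-2$ is harmless, since $d$ can be increased. Taking $d=n-2$, we obtain the following result.

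\begin{corollary}\label{cor1}
Let the supports of the nonlocal terms in \eqref{bc} approach the boundary nontangentially, and let Condition~\ref{c1} hold. If $n\le m+2$, then the root functions are complete. If $A$ is formally self-adjoint, then, for every $n$,
$$
N(R)=c_0R^{n/2m}+O\big(R^{(n-1)/2m+\varepsilon}\big).
$$
\end{corollary}

The exponent $(n-1)/2m$ cannot be lowered, as the Dirichlet Laplacian in a ball shows. By \eqref{mean}, the nonlocal terms leave even the second term of the asymptotics unchanged on average. The exponent in part 1 of Theorem~\ref{t2} is shown to be sharp for $n=3$, $m=1$ in Theorem~\ref{t5}.

\section{The Perturbation Determinant}\label{s2}

\subsection{}
Fix a ray of minimal growth $\arg\lambda=\theta_*$ with $0<|\theta_*|\le\pi$. For large $R$, put
$$
k=R^{1/2m},\qquad\lambda_0=Re^{i\theta_*},\qquad\theta=|\arg\lambda|\in[0,\pi].
$$
Constants $c$ and $C$ are independent of $R$ and $\lambda$. The symbol $O(k^{-\infty})$ means $O(k^{-L})$ for every $L$. The norm of a function is taken in $L_2(Q)$ unless another space is indicated.

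We call $\lambda$ \emph{admissible} if $R/3<|\lambda|<3R$ and $\theta\ge c_*/k$. The constant $c_*$ is chosen in Lemma~\ref{l1}. If $A$ is formally self-adjoint, we require only $\theta>0$ instead of $\theta\ge c_*/k$.

All the results of Sec.~\ref{s1} will be deduced from the next theorem.

\begin{theorem}\label{t3}
Let Conditions~\ref{c1} and~\ref{c2} hold, and let $0<\varepsilon<1/2$. For each large $R$, there is a meromorphic function $\D$ in the disk $|\lambda|<3R$ with the following properties.
\begin{enumerate}
\item $\D(\lambda_0)=1$. The order of $\D$ at any point $\lambda$ equals the algebraic multiplicity of $\lambda$ for $\A$ minus that for $\A_0$.
\item For admissible $\lambda$, both $\log|\D(\lambda)|$ and, outside the spectrum of $\A$, $\log\big(|\D(\lambda)|\,\|(\A-\lambda)^{-1}\|\big)$ are at most
\begin{equation}\label{E}
Ck^{n-1+\varepsilon}\,\theta^{-\varepsilon}(1+k\theta)^{d+1-n}.
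\end{equation}
\end{enumerate}
\end{theorem}

We need two auxiliary estimates.

\begin{lemma}\label{l1}
If $c_*$ is large enough, then every admissible $\lambda$ belongs to the resolvent set of $\A_0$, and, for measurable $Z_1,Z_2\subset Q$,
\begin{equation}\label{CT}
\|1_{Z_1}(\A_0-\lambda)^{-1}1_{Z_2}\|\le\frac{C}{R\theta}\,e^{-ck\theta\dist(Z_1,Z_2)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the Dirichlet form of $A$ and $\mathfrak a_s$ its Hermitian part. Equip $\mathring W^m(Q)$ with the norm
$$
\n u\n^2=\sum_{|\alpha|\le m}k^{2(m-|\alpha|)}\|D^\alpha u\|^2.
$$
By G\aa rding's inequality, $\n u\n^2$ is equivalent to $\mathfrak a_s(u,u)+R\|u\|^2$, uniformly in $R$. By the spectral theorem, the form $\mathfrak a_s-\lambda$ defines an isomorphism of $\mathring W^m(Q)$ onto its dual, and the inverse has norm at most $C/\theta$.

Mollify the function $\dist(x,Z_2)$ at the scale $1/k$ and multiply the result by $c\theta k$. The resulting function $\Phi$ satisfies $|D^\alpha\Phi|\le C_\alpha c\theta k^{|\alpha|}$ for $|\alpha|\ge1$. Leibniz' formula gives
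$$
|\mathfrak a(e^{-\Phi}u,e^\Phi v)-\mathfrak a_s(u,v)|\le C(c\theta+k^{-1})\n u\n\,\n v\n.
$$
The term $k^{-1}$ is absent if $A$ is formally self-adjoint. For small $c$ and large $c_*$, the conjugated form minus $\lambda$ is therefore invertible as well, and
\begin{equation}\label{conj}
\|v\|+k^{-1}\|v\|_{W^1(Q)}\le\frac{C}{R\theta}\|f\|,\qquad v=e^\Phi(\A_0-\lambda)^{-1}e^{-\Phi}f .
\end{equation}
This implies \eqref{CT}.
\end{proof}

For a compact operator $S$ with singular values $s_j(S)$ and for $0<\tau\le1$, put $[S]_\tau=\sum_js_j(S)^\tau$. Recall that $[S_1+S_2]_\tau\le[S_1]_\tau+[S_2]_\tau$.

\begin{lemma}\label{l2}
Let a linear operator $S$ on $L_2(Q)$ satisfy $\|Sf\|_{W^s(\mathbb R^n)}\le C_sbk^s\|f\|$ for all integers $s\ge0$, the functions $Sf$ being extended by zero. Let all these functions be supported in a set covered by $\nu\ge1$ balls of radius $1/k$. Then $[S]_\tau\le Cb^\tau\nu$, where $C$ depends only on $n$, $\tau$, and the $C_s$.
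\end{lemma}

\begin{proof}
For $l=1,2,\dots$, the set meets at most $C\nu l^n$ cubes of the grid with step $1/(kl)$. On each of these cubes, project $Sf$ onto the polynomials of degree less than $s$. By the Poincar\'e inequality, this approximates $S$ with error $Cbl^{-s}$ by an operator of rank at most $C\nu l^n$. Hence $s_j(S)\le Cb\min\{1,(\nu/j)^{s/n}\}$. Take $s>n/\tau$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{t3}]
1. We first freeze the spectral parameter in a thin boundary layer. Write $\A_1=\A$, $X_1=H_a^0(Q)$, and $X_0=L_2(Q)$. Since $Q$ is Lipschitz,
\begin{equation}\label{layer}
\int_{\delta<2\sigma}|v|^2dx\le C\sigma\|v\|\,\|v\|_{W^1(Q)},\qquad v\in W^1(Q).
\end{equation}
Let $u=(\A_1-\lambda_0)^{-1}f$ and $v=\rho^au$. Condition~\ref{c1} and the closed graph theorem give
$$
R\|v\|+\|v\|_{W^{2m}(Q)}\le C\|f\|_{X_1}.
$$
By interpolation, $\|v\|_{W^1(Q)}\le CkR^{-1}\|f\|_{X_1}$. For $\A_0$, we have \eqref{conj}. Thus \eqref{layer} yields
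\begin{equation}\label{small}
\|1_{\{\delta<2\sigma\}}(\A_i-\lambda_0)^{-1}\|_{X_i\to X_i}\le C(\sigma k)^{1/2}R^{-1},\qquad i=0,1.
\end{equation}
For $i=0$, this bound survives conjugation by $e^\Phi$. Fix $\sigma=c_1/k$, where $c_1$ is so small that all these bounds are at most $1/(8R)$.

Take $\psi\in C_0^\infty(Q)$ with $0\le\psi\le1$, $\psi=0$ for $\delta\le\sigma$, $\psi=1$ for $\delta\ge2\sigma$, and $|D^\alpha\psi|\le C_\alpha k^{|\alpha|}$. Put $\mu=\lambda-\lambda_0$. By \eqref{small}, the operators
$$
G_i=\big(\A_i-\lambda_0-\mu(1-\psi^2)\big)^{-1}=(\A_i-\lambda+\mu\psi^2)^{-1}
$$
exist and are holomorphic in the \emph{whole} disk $|\lambda|<3R$. Moreover,
\begin{equation}\label{G}
\|G_i\|_{X_i\to X_i}\le C/R,\qquad\|1_{Z_1}G_01_{Z_2}\|\le CR^{-1}e^{-ck\dist(Z_1,Z_2)}.
\end{equation}

2. Since $\psi$ has compact support, the operators $M_i=I-\mu\psi G_i\psi$ act in the same space $L_2(Q)$. They differ from the identity by compact operators, and $M_i(\lambda_0)=I$. We have
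$$
(\A_i-\lambda)G_i=I-(\mu\psi)(\psi G_i).
$$
Holomorphic families $I-S_1S_2$ and $I-S_2S_1$ become holomorphically equivalent after adding identity summands. Therefore, the characteristic values of $M_i$ are the eigenvalues of $\A_i$, with the same multiplicities. Direct multiplication shows that, outside the spectrum of $\A_i$,
\begin{equation}\label{inv}
M_i^{-1}=I+\mu\psi(\A_i-\lambda)^{-1}\psi,\qquad(\A_i-\lambda)^{-1}=G_i+\mu G_i\psi M_i^{-1}\psi G_i .
\end{equation}

Put $V=M_0-M_1$. Then $Vf=\mu\psi w$, where $w=(G_1-G_0)\psi f$. Since $\rho\ge c\delta$, we get from \eqref{G}
\begin{equation}\label{w}
(A-\lambda+\mu\psi^2)w=0\ \text{ in }Q,\qquad\|w\|_{L_2(\delta>\sigma/2)}\le Ck^{|a|}R^{-1}\|f\|.
\end{equation}
By interior regularity and Lemma~\ref{l2}, $V$ is a holomorphic family of trace class operators. Define
$$
T=M_0^{-1}V,\qquad\D(\lambda)=\det(I-T)=\det(M_0^{-1}M_1).
$$
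Then $\D(\lambda_0)=1$ and $\D'/\D=\operatorname{tr}(M_1^{-1}M_1'-M_0^{-1}M_0')$. The logarithmic residue theorem of Gohberg and Sigal \cite{GSi} now gives assertion 1.

3. From now on, $\lambda$ is admissible. Fix small numbers $\varepsilon_1,\tau>0$, and put $h=k^{-1+\varepsilon_1}$ and $\Pi=1_{\Sigma^h}$. We claim that
\begin{equation}\label{input}
\|T(I-\Pi)\|=\theta^{-1}O(k^{-\infty}).
\end{equation}
Let $f=0$ on $\Sigma^h$, and let $u=G_0\psi f$. By \eqref{G}, the $L_2$ norm of $u$ on $Q\cap\Sigma^{3h/4}$ is $O(k^{-\infty})\|f\|$. Take a smooth function $\chi$ that vanishes on $\Sigma^{h/4}$, equals $1$ outside $\Sigma^{h/2}$, and satisfies $|D^\alpha\chi|\le C_\alpha k^{|\alpha|}$.

Near the support of $\nabla\chi$, the function $u$ solves the homogeneous equation $(A-\lambda+\mu\psi^2)u=0$ and has zero Dirichlet data. This support is at distance at least $h/4$ from $\K$. Hence the interior and boundary elliptic estimates hold uniformly on balls of radius $1/k$ centered there, after rescaling. They show that the commutator term satisfies
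$$
\|[A,\chi]u\|_{X_0}+\|[A,\chi]u\|_{X_1}=O(k^{-\infty})\|f\|.
$$
In particular, $\chi u\in\Dom\A_0$. By Condition~\ref{c2}, $\chi u\in\Dom\A$. Since $(A-\lambda+\mu\psi^2)(\chi u)=\psi f+[A,\chi]u$, we obtain
$$
w=G_1\psi f-u=-(1-\chi)u-G_1[A,\chi]u.
$$
Thus $\|V(I-\Pi)\|=O(k^{-\infty})$. By \eqref{inv} and \eqref{CT}, $\|M_0^{-1}\|\le C/\theta$, and \eqref{input} follows.

4. Next we estimate $\Pi T$. By \eqref{inv}, $Tf=\mu\psi z$, where $z=w+\mu(\A_0-\lambda)^{-1}\psi^2w$. It follows from \eqref{w} and \eqref{CT} that
$$
(A-\lambda)z=0\ \text{ in }Q,\qquad\|z\|_{L_2(\delta>\sigma/2)}\le C\theta^{-1}k^{|a|}R^{-1}\|f\|.
$$
Let $\zeta$ be any smooth function with $|D^\alpha\zeta|\le C_\alpha k^{|\alpha|}$. Interior estimates on balls of radius $\sigma/4$ show that both operators $T$ and $S_\zeta:f\mapsto[A,\zeta\psi]z$ satisfy the smoothness hypothesis of Lemma~\ref{l2} with $b=\theta^{-1}k^{|a|}$. In particular,
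\begin{equation}\label{crude}
[T]_t\le C_t\,\theta^{-t}k^{n+|a|},\qquad0<t\le1 .
\end{equation}
Since $\zeta\psi z\in C_0^\infty(Q)$, we also have
\begin{equation}\label{repr}
\zeta T=\mu(\A_0-\lambda)^{-1}S_\zeta .
\end{equation}

Put
$$
r=\min\{\diam Q,\ k^{\varepsilon_1}/(k\theta)\}.
$$
Then $h\le\pi r$ and $r\le Ck^{\varepsilon_1}(1+k\theta)^{-1}$. For $\zeta=1$, the functions $S_\zeta f$ are supported in $\{\delta\le2\sigma\}$. Hence \eqref{repr} and \eqref{CT} give
\begin{equation}\label{far}
\|1_{\{\delta>r\}}T\|=\theta^{-2}O(k^{-\infty}).
\end{equation}

By Condition~\ref{c2}, the set $Q\cap\Sigma^h\cap\{\delta\le r\}$ lies in a union $W$ of at most $Cr^{-d}$ cubes of side $r$. Take $\zeta=1$ on $W$ and $\zeta=0$ outside $W^{1/k}$. The functions $S_\zeta f$ are then supported within distance $C/k$ of the faces of these cubes or of $\partial Q\cap W^{C/k}$. This set is covered by $Cr^{-d}(rk)^{n-1}$ balls of radius $1/k$. Lemma~\ref{l2} and \eqref{repr} imply that
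\begin{equation}\label{near}
[1_{\{\delta\le r\}}\Pi T]_\tau\le[\zeta T]_\tau\le C\theta^{-2\tau}k^{|a|\tau}\,k^{n-1}r^{n-1-d}.
\end{equation}

5. We remove the remaining parts of $T$ by a similarity. Put $J=\Pi+k^{-L}(I-\Pi)$, where $L=(n+|a|)/\tau$. Then
$$
\widetilde T=JTJ^{-1}=\Pi T\Pi+k^{-L}(I-\Pi)T\Pi+k^LJT(I-\Pi).
$$
By \eqref{crude}, the second term contributes at most $C\theta^{-\tau}$ to $[\widetilde T]_\tau$. For any compact $S$, we have $[S]_\tau\le\|S\|^{\tau/2}[S]_{\tau/2}$. Therefore, by \eqref{input}, \eqref{far}, and \eqref{crude}, the third term and the operator $1_{\{\delta>r\}}\Pi T\Pi$ contribute $\theta^{-2\tau}O(k^{-\infty})$. Together with \eqref{near}, this shows that $[\widetilde T]_\tau$ is bounded by \eqref{E} if $\tau$ and $\varepsilon_1$ are small enough.

Both $|\det(I-\widetilde T)|$ and $|\det(I-\widetilde T)|\,\|(I-\widetilde T)^{-1}\|$ are at most
$$
\prod_j(1+s_j(\widetilde T))\le\exp(C[\widetilde T]_\tau);
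$$
see \cite[Chaps.~IV and~V]{GK}. Now $\D=\det(I-\widetilde T)$ and $M_1^{-1}=J^{-1}(I-\widetilde T)^{-1}JM_0^{-1}$. By \eqref{inv},
$$
|\D(\lambda)|\,\|(\A-\lambda)^{-1}\|\le C\theta^{-1}k^{L+|a|}\exp(C[\widetilde T]_\tau).
$$
The logarithm of the factor in front of the exponential is absorbed by \eqref{E}. This proves assertion 2.
\end{proof}

\section{Completeness and Distribution of Eigenvalues}\label{s3}

\subsection{}
We use two standard facts. The first follows from the Riesz representation and Harnack's inequality.

\begin{lemma}\label{l3}
Let $F$ be a compact subset of a bounded plane domain $\Omega$, and let $g\ge0$ be superharmonic in $\Omega$. Then the integral of $g$ over $F$, its integral over any segment contained in $F$, and the Riesz mass of $g$ on $F$ are at most $C(\Omega,F)\min_Fg$.
\end{lemma}

The second holds because the resolvent belongs to a Schatten class. It follows from Carleman's inequality \cite[Sec.~XI.9]{DS} and the minimum modulus theorem for entire functions of finite order.

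\begin{lemma}\label{l4}
Under Condition~\ref{c1}, there is a number $q>n$ with the following property. For each large $t$, the annulus $t\le|\lambda|\le2t$ contains a circle centered at the origin on which $\|(\A-\lambda)^{-1}\|\le\exp(t^q)$.
\end{lemma}

\begin{proof}[Proof of part 1 of Theorem~\ref{t2}]
We may assume that $\beta<|\theta_*|$. Put
$$
\Omega=\{R/3<|\lambda|<3R,\ \theta>\beta/4\},\qquad F=\{R/2\le|\lambda|\le2R,\ \theta\ge\beta/2\}.
$$
For large $R$, the domain $\Omega$ contains no eigenvalues of $\A_0$. By Theorem~\ref{t3}, the function $Ck^{d+\varepsilon}-\log|\D|$ is nonnegative and superharmonic in $\Omega$. At $\lambda_0\in F$, it equals $Ck^{d+\varepsilon}$. Apply Lemma~\ref{l3} after rescaling by $R$. We find that $F$ contains $O(k^{d+\varepsilon})$ eigenvalues of $\A$ and that
\begin{equation}\label{L1}
R^{-2}\iint_F\big|\log|\D|\big|\le Ck^{d+\varepsilon}.
\end{equation}
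Summation over dyadic values of $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
1. Let $g\in H_a^0(Q)$ be orthogonal to all root functions. For $f\in H_a^0(Q)$, put $\varphi(\lambda)=((\A-\lambda)^{-1}f,g)$. The principal parts of the resolvent at its poles take values in the root subspaces. Hence $\varphi$ is entire. By Lemma~\ref{l4}, its order is at most $q$.

Fix $\beta<\min\{|\theta_*|,\pi/2q\}$. By Theorem~\ref{t3}, $\log|\varphi|\le Ck^{d+\varepsilon}-\log|\D|$ on $F$. The mean value inequality for $\log|\varphi|$ and \eqref{L1} give
\begin{equation}\label{growth}
\log|\varphi(\lambda)|\le C(1+|\lambda|)^{(d+\varepsilon)/2m},\qquad|\arg\lambda|\ge\beta .
\end{equation}
In the angle $|\arg\lambda|<\beta$, apply the Phragm\'en--Lindel\"of theorem to $\varphi(\lambda)\exp(-C'\lambda^{(d+\varepsilon)/2m})$ with large $C'$. This extends \eqref{growth} to the whole plane. Thus the order of $\varphi$ is at most $d/2m$.

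2. The rays of minimal growth form an open set. Hence finitely many of them divide the plane into angles of opening \emph{strictly} less than $2m\pi/d$. This includes the case $d\le m$, in which two nearby rays suffice. On these rays, $\varphi\to0$. By the Phragm\'en--Lindel\"of and Liouville theorems, $\varphi\equiv0$. So $g$ is orthogonal to $\Dom\A$.

Let $\lambda\to\infty$ along a ray of minimal growth. The functions $u_\lambda=-\lambda(\A-\lambda)^{-1}g\in\Dom\A$ are bounded. For a fixed point $\lambda_1$ of the resolvent set, the resolvent identity gives $(\A-\lambda_1)^{-1}(u_\lambda-g)\to0$. Since $(\A-\lambda_1)^{-1}$ is injective, $u_\lambda\to g$ weakly. Therefore, $\|g\|^2_{H_a^0(Q)}=\lim(u_\lambda,g)=0$.
\end{proof}

\subsection{}
For the eigenvalue asymptotics, we also need to bound $\log|\D|$ from below, in the mean, up to the positive half-axis.

\begin{proof}[Proof of part 2 of Theorem~\ref{t2}]
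Put
$$
u(x,y)=\log|\D(Re^{x+iy})|,\qquad|x|<1,
$$
so that $\theta=\dist(y,2\pi\mathbb Z)$. We identify $(x,y)$ with $x+iy$. The function $u$ is subharmonic where $\theta>0$, and $u(0,\theta_*)=0$. Since $d\ge n-2$, the bound \eqref{E} gives
\begin{equation}\label{up}
u\le M/\theta,\quad M=Ck^{d+2\varepsilon},\qquad\text{and}\qquad u\le Ck^{n-1+\varepsilon}\theta^{-\varepsilon}.
\end{equation}
Set
$$
s=k^{(d-n)/2},\qquad\Lambda=k^{(n+d)/2}=sk^n=k^d/s .
$$
Then $1/k\le s\le k^{-1/2}$ and $\Lambda\ge k^{n-1}$. We write $X\lesssim Y$ if $X\le Ck^{10\varepsilon}Y$.

1. By Lemma~\ref{l3},
\begin{equation}\label{out}
\int_{1/32}^{2\pi-1/32}|u(x,y)|\,dy\le CM,\qquad|x|\le1/2.
\end{equation}
Let $\gamma=1+\varepsilon$. We claim that
\begin{equation}\label{dyad}
\frac1t\int_t^{2t}|u(x,\pm y)|\,dy\le CMt^{-\gamma},\qquad|x|\le1/2,\quad0<t\le1/32 .
\end{equation}
It is enough to consider the plus sign. In the sector $S=\{\xi:|\xi|<1/2,\ |\arg\xi|<\pi/2\gamma\}$, we have $1/\Re\xi\le C\Re(1/\xi)$. By \eqref{up}, the function
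$$
g(\xi)=CM\Re(1/\xi)-u(x+i\xi)
$$
is nonnegative and superharmonic in $S$. By \eqref{out}, $g(\xi_1)\le CM$ at some point $\xi_1\in[1/8,1/4]$.

Let $\bar g$ be the mean of $g$ over $[t,2t]$. Lemma~\ref{l3}, rescaled by $t$, shows that $g\ge c\bar g$ on the disk $|\xi-t|\le t/4$. The Green function $\mathcal G(\xi,t)$ of $S$ is bounded by an absolute constant on the boundary of this disk. By the minimum principle, $g\ge c\bar g\,\mathcal G(\cdot,t)$ outside the disk. The map $\xi\mapsto\xi^\gamma$ takes $S$ onto a half-disk, and this gives $\mathcal G(\xi_1,t)\ge ct^\gamma$. Hence $\bar g\le CMt^{-\gamma}$, which proves \eqref{dyad}.

Summing over dyadic $t\ge s$, we obtain
\begin{equation}\label{off}
\int_{s\le|y|\le\pi}|u(x,y)|\,dy\le CMs^{-\varepsilon}\lesssim k^d,\qquad|x|\le1/2 .
\end{equation}

2. Now we cross the axis. Let $|x_1|\le1/4$, and let $B$ be the disk of radius $10s$ centered at $(x_1,0)$. Let $\zeta_1,\dots,\zeta_l$ be the points of $B$ that correspond to eigenvalues of $\A_0$, repeated according to multiplicity. They are real. By \eqref{N0}, $l\le C(sk^n+k^{n-1+\varepsilon})\lesssim\Lambda$. The function
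$$
v(\zeta)=u(\zeta)+\sum_{j=1}^l\log\frac{|\zeta-\zeta_j|}{20s}
$$
is subharmonic in $B$, and $v\le u$ there. By the second inequality in \eqref{up}, the mean of $v^+$ over $B$ is $\lesssim k^{n-1}\le\Lambda$.

By \eqref{dyad}, there is a point $\zeta_*=x_1+iy$ with $s\le y\le2s$ and $|u(\zeta_*)|\le CMs^{-\gamma}\lesssim\Lambda$. Since $|\zeta_*-\zeta_j|\ge s$, we also have $|v(\zeta_*)|\lesssim\Lambda$. Let $B'\subset B$ be the disk of radius $5s$ centered at $\zeta_*$. The mean value inequality shows that the mean of $|v|$ over $B'$ is $\lesssim\Lambda$. The mean of $|u-v|$ over $B'$ is at most $Cl$. Hence
\begin{equation}\label{cross}
\int_{x_1}^{x_1+s}\!\int_{-s}^s|u|\,dy\,dx\lesssim s^2\Lambda=sk^d .
\end{equation}

3. Put $j(x)=(2\pi)^{-1}\int_{-\pi}^\pi u(x,y)\,dy$. By Jensen's formula and Theorem~\ref{t3}, the function $j$ is absolutely continuous and
$$
j'(x)=N(Re^x)-N_0(Re^x)\quad\text{almost everywhere.}
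$$
By \eqref{off} and \eqref{cross}, every interval of length $s$ in $[-1/4,1/4]$ contains a point at which $|j|\lesssim k^d$. Choose such points $x'\in[0,s]$ and $x''\in[2s,3s]$. Since $N$ and $N_0$ are nondecreasing,
$$
N(R)-N_0(Re^{3s})\le\frac{j(x'')-j(x')}{x''-x'}\lesssim k^d/s=\Lambda .
$$
The same argument on $[-3s,0]$ gives $N_0(Re^{-3s})-N(R)\lesssim\Lambda$. In view of \eqref{N0}, this proves \eqref{weyl}, because $\varepsilon$ is arbitrary.

Now \eqref{weyl} and \eqref{N0} give $|j'|\lesssim\Lambda$. Since $s\Lambda=k^d$, it follows that $|j|\lesssim k^d$ on all of $[-1/4,1/4]$. Hence
$$
\Big|\int_{Re^{-1/4}}^R\frac{N(t)-N_0(t)}t\,dt\Big|=|j(0)-j(-1/4)|\lesssim k^d .
$$
Summing over a geometric sequence of values of $R$, we obtain \eqref{mean}.
\end{proof}

\section{Location of the Spectrum of Second-Order Problems}\label{s4}

\subsection{}
In this section, $n\ge3$ and $m=1$. We use the setting of \cite[Secs.~6--8]{GS}, with $\K$ as the set of conjugation points and as the singular set of the weight. The boundary conditions are
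$$
u|_{\Gamma_i}+B_i^1u+B_i^2u=0,\qquad B_i^1u=\sum_s(b_{is}\xi u)(\omega_{is}(x))\big|_{\Gamma_i},
$$
where $\xi$ is a cut-off function equal to $1$ near $\K$. The diffeomorphisms $\omega_{is}$ have finite orbits on $\K$. In suitable coordinates $(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$, they act as rotations and homotheties in $y$. These are Conditions 1.3 and 1.4 of \cite{GS}.

The operators $B_i^2$ are separated from $\K$ in the sense of Condition 7.4 of \cite{GS}. We require that condition for all small values of the constant $\varkappa_2$ occurring in it. This holds for $B_i^2=0$ and for the operators in Example 8.1 of \cite{GS}. It makes the size of the support of $\xi$ irrelevant, because shrinking the support only adds a term of the same kind to $B_i^2$.

Let $g_1,\dots,g_N$ be the orbit of a point $g\in\K$. Assume that, in the coordinates $(y,z)$, the principal part of $A$ at $g_j$ has the form $A_j(D_y)+q_j(D_z)$. Let $\vartheta_j$ be the corresponding plane angles, with sides $\gamma_{j1}$ and $\gamma_{j2}$. Put $\mathbb C'=\mathbb C\setminus(-\infty,0]$. For $\zeta=(\zeta_1,\dots,\zeta_N)\in(\mathbb C')^N$, the model operator is
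$$
\M_g(\zeta)V=\Big\{(A_j(D_y)+\zeta_j)V_j,\ \ \Big(V_j+\sum_{l,s}b_{j\iota ls}V_l(\mathcal G_{j\iota ls}y)\Big)\Big|_{\gamma_{j\iota}}\Big\},\qquad\iota=1,2.
$$
Here the $b_{j\iota ls}$ are the frozen coefficients and the $\mathcal G_{j\iota ls}$ are the rotations and homotheties. The operator acts from $\prod E_a^2(\vartheta_j)$ to $\prod E_a^0(\vartheta_j)\times\prod E_a^{3/2}(\gamma_{j\iota})$, where
$$
\|V\|^2_{E_a^l(\vartheta)}=\sum_{|\alpha|\le l}\int_\vartheta|y|^{2a}\big(|y|^{2(|\alpha|-l)}+1\big)|D^\alpha V|^2dy
$$
and $E_a^{3/2}$ is the space of traces of $E_a^2$.

We need two results from \cite{GS}.

(A) \emph{If $\M_g(\zeta)$ is Fredholm for one $\zeta\in(\mathbb C')^N$, then it is Fredholm for all such $\zeta$.} Indeed, apply Theorem 2.1 of \cite{GS} to the properly elliptic operators $A_j(D_y)+\zeta_jD_z^2$ in three variables. It says that the Fredholm property is equivalent to the absence of eigenvalues of an operator pencil on a certain line. The pencil does not depend on $\zeta$.

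(B) \emph{Let $|h|<\pi$. Suppose that $\M_g(\zeta)$ is an isomorphism for $\zeta_j=q_j(\eta)+e^{ih}p^2$, for all $g\in\K$ and all real $(\eta,p)\ne0$. Then the ray $\lambda=-e^{ih}p^2$ is a ray of minimal growth for $\A$.} This is Theorem 8.1 of \cite{GS} for the operator $A+e^{ih}p^2$. Its hypothesis on the pencil follows from the Fredholm property, as in (A).

The dilation $V(y)\mapsto V(ty)$ is an isomorphism of each space $E_a^l$ and commutes with rotations and homotheties. Consequently,
\begin{equation}\label{dil}
\M_g(\zeta)\text{ is invertible if and only if }\M_g(t^2\zeta)\text{ is invertible},\qquad t>0 .
\end{equation}

\begin{lemma}\label{l5}
If $\M_g(1,\dots,1)$ is an isomorphism, then so is $\M_g(\zeta,\dots,\zeta)$ for every $\zeta\in\mathbb C'$.
\end{lemma}

\begin{proof}
By (A), this is a holomorphic Fredholm family on the connected set $\mathbb C'$. It is invertible at one point, so it is invertible outside a discrete set. By \eqref{dil}, this set is a union of rays. Hence it is empty.
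\end{proof}

\begin{theorem}\label{t4}
Suppose that $q_1=\dots=q_N$ on each orbit and that $\M_g(1,\dots,1)$ is an isomorphism for each $g\in\K$. Then, for every $\beta>0$, there are numbers $R_\beta$ and $C_\beta$ such that the set $\{|\arg\lambda|\ge\beta,\ |\lambda|\ge R_\beta\}$ contains no spectrum of $\A$, and $\|(\A-\lambda)^{-1}\|\le C_\beta/|\lambda|$ on this set. The root functions of $\A$ are complete.
\end{theorem}

\begin{proof}
For $|h|<\pi$ and $(\eta,p)\ne0$, we have $q_1(\eta)+e^{ih}p^2\in\mathbb C'$. By Lemma~\ref{l5} and (B), every ray other than the positive half-axis is a ray of minimal growth. By the Neumann series, each estimate extends to a small angle around its ray. Finitely many of these angles cover $|\arg\lambda|\ge\beta$. Completeness follows from Theorem~\ref{t1}.
\end{proof}

By \eqref{dil}, the invertibility assumed here is exactly the hypothesis of the Fredholm theorem in \cite{GS}. No assumption on the problem with a parameter is needed.

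\begin{corollary}\label{cor2}
Let $\A^1$ and $\A$ be the operators of Example 8.1 in \cite{GS}, under the assumptions on $a,\alpha_1,\alpha_2$ made there. For every $h_1\in(0,\pi)$, neither operator has eigenvalues of large modulus in the angle $|\arg(-\lambda)|\le h_1$. Thus both questions at the end of \cite{GS} have an affirmative answer. The root functions of both operators are complete. Formula \eqref{weyl} holds with $d=1$ for $\A^1$ and with $d=2$ for $\A$.
\end{corollary}

\begin{proof}
In that example, each orbit is a single point and the frozen operator is $-\Delta$. The operator $\M_g(1)$ is an isomorphism by Example 2.1 of \cite{GS}. So Theorem~\ref{t4} applies. The nonlocal terms of $\A^1$ are supported on the surface that bisects the angle at the edge, and this gives $d=1$. For $\A$, take $\Sigma=\overline Q$.
\end{proof}

\subsection{}
The assumption $q_1=\dots=q_N$ cannot be dropped, even for the Laplacian. Let $(r,z,x_3)$ be cylindrical coordinates in $\mathbb R^3$, where $z$ is the polar angle, and let
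$$
Q=\{1<r<2,\ 0<x_3<1\},\qquad A=-\Delta,\qquad a=1 .
$$
Let $\K$ consist of the four edges of $Q$, and take $\rho$ independent of $z$. Near the two lower edges, use the coordinates $y=(r-1,x_3)$ and $y=(2-r,x_3)$, respectively. Denote by $u_1(y,z)$ and $u_2(y,z)$ the function $u$ written in these coordinates. In both cases, $Q$ becomes the quadrant $y_1,y_2>0$, and the bottom face becomes $y_2=0$.

Let $\mathcal G$ be the rotation by $\pi/4$, and let $\xi(|y|)$ be a cut-off function with small support that equals $1$ near zero. On the bottom face near the lower edges, we impose the conditions
\begin{equation}\label{cex}
u_j(y,z)=b\,\xi(|y|)\,(u_2-u_1)(\mathcal Gy,z),\qquad y_2=0,\quad j=1,2 .
\end{equation}
On the rest of the boundary, we put $u=0$. This problem has the form described above. One transformation preserves each lower edge, and the other interchanges them. Here $q_1(\eta)=\eta^2$ and $q_2(\eta)=\eta^2/4$. Condition~\ref{c2} holds with $d=1$.

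\begin{theorem}\label{t5}
There is a number $b>0$ for which the problem with conditions \eqref{cex} has the following properties.
\begin{enumerate}
\item It satisfies the hypotheses of the Fredholm theorem of \cite{GS}, and all but countably many rays are rays of minimal growth.
\item For any $\beta>0$ and $s<1/2$, the number of eigenvalues with $|\lambda|\le R$ and $|\arg(-\lambda)|<\beta$ is not $O(R^s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The Dirichlet problem for $-\Delta+1$ in the quadrant is uniquely solvable in $E_1^2$; see \cite[Chap.~6]{NP}. By Lemma~\ref{l5}, the same is true of $-\Delta+\zeta$ for every $\zeta\in\mathbb C'$. This takes care of the upper edges.

For $\phi\in E_1^{3/2}(\mathbb R_+)$, let $V_\zeta$ solve $(-\Delta+\zeta)V_\zeta=0$ with $V_\zeta=\phi$ on $y_2=0$ and $V_\zeta=0$ on $y_1=0$. Let $P(\zeta)\phi$ be the trace of $V_\zeta$ on the bisector. Then $P(\zeta)$ is a holomorphic family of bounded operators on $E_1^{3/2}(\mathbb R_+)$. The right-hand sides of the two conditions \eqref{cex} coincide. Hence $\M_g(\zeta_1,\zeta_2)$ is invertible, or Fredholm, exactly when
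$$
I-b\big(P(\zeta_2)-P(\zeta_1)\big)
$$
is. For $\zeta_1=\zeta_2$, this operator is the identity. By (A), it is Fredholm for all $b\in\mathbb C$ and $\zeta_1,\zeta_2\in\mathbb C'$. Put
$$
P_t=P(1/4+t)-P(1+t),\qquad t\in\mathbb C\setminus(-\infty,-1/4].
$$
It follows that the nonzero spectrum of $P_t$ consists of isolated eigenvalues. By dilation, $P_t$ is similar to $P\big(\frac{1/4+t}{1+t}\big)-P(1)$ for $t>0$. Thus its spectral radius tends to zero as $t\to+\infty$. By the analytic Fredholm theorem, for each fixed $b$, the operator $I-bP_t$ is invertible for all but countably many $t$.

2. Let $t>0$, $\phi\ge0$, and $\phi\ne0$. Since $E_1^2\subset W^1$, the maximum principle applies and gives $V_{1+t}>0$. The function $U=V_{1/4+t}-V_{1+t}$ vanishes on the boundary and satisfies
$$
(-\Delta+1/4+t)U=\tfrac34V_{1+t}>0 .
$$
Hence $P_t\phi>0$ on $\mathbb R_+$. If $\phi\in C_0^\infty(\mathbb R_+)$, then $P_t\phi\ge c\phi$ with some $c>0$, and so $P_t^l\phi\ge c^l\phi$ for all $l$.

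Take a point $r_0$ with $\phi(r_0)>0$. The series $\sum_lb^l(P_t^l\phi)(r_0)$ has nonnegative coefficients and a finite positive radius of convergence $b(t)$. By Pringsheim's theorem, $b(t)$ is a singular point of its sum. Therefore, $1/b(t)$ is an eigenvalue of $P_t$.

By step 1, the function $b(t)$ takes each value at most countably often. The spectrum of $P_0$ is countable. Hence there is a $t_0>0$ such that $I-b(t_0)P_0$ is invertible. Fix $b=b(t_0)$.

For all but countably many $h\in(-\pi,\pi)$, the operator $I-bP_t$ is invertible on the whole closed ray $\{t=\tau e^{ih}:\tau\ge0\}$. By \eqref{dil}, the hypothesis of (B) then holds for $\eta\ne0$. For $\eta=0$, it holds because $\zeta_1=\zeta_2$. The case $p=0$ is the hypothesis of the Fredholm theorem. This proves assertion 1.

3. The problem is invariant under rotations about the $x_3$-axis. Let $\A_\eta$, $\eta\in\mathbb Z$, be the part of $\A$ on the functions proportional to $e^{i\eta z}$. Let $(V_1,V_2)\ne0$ belong to the kernel of $\M_g(1+t_0,1/4+t_0)$. Take a cut-off function $\chi(|y|)$ that equals $1$ near zero and is supported where $\xi=1$. For large $\eta$, define $u^\eta$ by
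$$
u_j^\eta=\chi(|y|)V_j(\eta y)e^{i\eta z},\qquad j=1,2,
$$
near the lower edges and by zero elsewhere. Then $u^\eta\in\Dom\A_\eta$, and $\|u^\eta\|_{H_1^0(Q)}\sim c\eta^{-2}$ with $c>0$.

Put $\lambda_\eta=-t_0\eta^2$. Near the $j$th edge, $(\A-\lambda_\eta)u^\eta$ is the sum of $(r^{-2}-j^{-2})\eta^2u^\eta$ and of terms containing at most first derivatives of $V_j(\eta y)$. The norm of the first term is $o(1)$ by dominated convergence. The other terms have norm $O(1/\eta)$. Consequently,
\begin{equation}\label{quasi}
|\lambda_\eta|\,\|(\A_\eta-\lambda_\eta)^{-1}\|\to\infty\qquad\text{as }\eta\to+\infty,
\end{equation}
where the norm is taken to be infinite at an eigenvalue.

4. Suppose that assertion 2 fails for some $\beta$ and $s$. Choose $\kappa>2$ with $\kappa s<1$. For every large $L$, there is then an integer $\eta\in[L,2L]$ such that $\A_\eta$ has no eigenvalues with $|\lambda|\le2L^\kappa$ and $|\arg(-\lambda)|<\beta$.

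Let $q$ be the number in Lemma~\ref{l4}. Choose $\beta_1<\beta$ such that $\arg(-\lambda)=\pm\beta_1$ are rays of minimal growth and $(\kappa-2)\pi/2\beta_1>\kappa q$. Consider the part of the angle $|\arg(-\lambda)|<\beta_1$ that lies between a fixed large circle free of spectrum and the circle given by Lemma~\ref{l4} for $t=L^\kappa$.

The function $\log\|\lambda(\A_\eta-\lambda)^{-1}\|$ is subharmonic there. It is at most $CL^{\kappa q}$ on the outer arc and at most $C$ on the rest of the boundary. The harmonic measure of the outer arc at $\lambda_\eta$ is $O(L^{-(\kappa-2)\pi/2\beta_1})$. Thus the value of the function at $\lambda_\eta$ is bounded independently of $L$. This contradicts \eqref{quasi}.
\end{proof}

Three points are not settled here. We do not know whether the opening $2m\pi/d$ in Theorem~\ref{t1} is optimal when $d>m$, or whether the factor $R^\varepsilon$ can be removed from Corollary~\ref{cor1}. The improvement from $d=n-1$ to $d=n-2$ has been proved only for boundary conditions whose local part is of Dirichlet type.

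\end{document}
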